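\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\title{Enlargeable homology of polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the enlargeable rational homology classes of all virtually polycyclic groups. A class is enlargeable exactly if, on some subgroup of finite index, it is detected by a rational cohomology class whose cup square vanishes.

For closed manifolds with such fundamental groups, enlargeability therefore coincides with essentialness in odd dimensions. In every even dimension $n\geq 4$ we obtain essential manifolds with two-step nilpotent fundamental group which are not enlargeable. In these dimensions enlargeability is an arithmetic property: it distinguishes lattices in one and the same Lie group, and deciding it is equivalent to Hilbert's tenth problem over the rationals.
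\end{abstract}

\maketitle

\section{Introduction}

Enlargeability was introduced by Gromov and Lawson \cite{GL80,GL83} as an obstruction to positive scalar curvature. Its definition is metric, and it refers to all covers of a manifold at once. In this paper we replace it, for a large class of fundamental groups, by a condition on a single finite dimensional cohomology ring. Manifolds are smooth, connected and oriented, and $S^n$ is the unit sphere.

\begin{defn}
A closed Riemannian $n$-manifold $M$ is \emph{enlargeable} if, for each $\varepsilon>0$, some cover of $M$ has an $\varepsilon$-Lipschitz map to $S^n$ of nonzero degree which is constant near infinity. It is \emph{essential} if its fundamental class has nonzero image in $H_n(\pi_1(M);\Q)$.
\end{defn}

Brunnbauer and Hanke \cite{BH} extended the first notion to the rational homology classes of a finitely generated group $\Gamma$. They proved that the non-enlargeable classes form a linear subspace
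\[
 H_n^{\rm sm}(\Gamma;\Q)\subset H_n(\Gamma;\Q),
\]
the \emph{small homology} of $\Gamma$, and that a manifold is enlargeable precisely when its fundamental class is mapped outside of this subspace. They singled out the computation of small homology as the central problem left by their work; see also \cite[Section 5]{Ha}. They showed that it vanishes in positive degrees for free abelian groups, and they built a group with nonzero small homology from Higman's group, which has no nontrivial finite quotients. Closed solvmanifolds are enlargeable \cite{GL80,GL83}, which settles the top degree for their fundamental groups. In the other degrees we know of no earlier answer, even for nilpotent groups. A recent survey of largeness properties is \cite{Dr}.

We solve the problem for all virtually polycyclic groups. This class contains the finitely generated nilpotent groups and the lattices in connected solvable Lie groups. For a subgroup $\Gamma'\subset\Gamma$ of finite index, let $\tr\colon H_n(\Gamma;\Q)\to H_n(\Gamma';\Q)$ be the transfer.

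\begin{thm}\label{main}
Let $\Gamma$ be virtually polycyclic, let $n\geq1$ and let $c\in H_n(\Gamma;\Q)$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item The class $c$ is enlargeable.
\item The class $c$ is enlargeable using finite covers only.
\item There are a subgroup $\Gamma'\subset\Gamma$ of finite index and a class $x\in H^n(\Gamma';\Q)$ with
\[
 x\cup x=0\qquad\text{and}\qquad\langle x,\tr c\rangle\neq0 .
\]
\end{enumerate}
Moreover, there is one subgroup $\Gamma'$, independent of $n$ and $c$, on which {\rm (iii)} can always be tested. If $\Gamma$ is torsion-free nilpotent, one can take $\Gamma'=\Gamma$.
\end{thm}

Thus the small homology of a finitely generated torsion-free nilpotent group is the annihilator of the rational cohomology classes of square zero. The generator $\sigma\in H^n(S^n;\Q)$ has square zero, so it is not surprising that (iii) is necessary. The substance of the theorem is that no metric obstruction remains. This follows from the next result, where the fundamental group of $S$ is arbitrary.

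\begin{thm}\label{maps}
Let $S$ be a finite connected simplicial complex, let $\Gamma$ be virtually polycyclic and let $\psi\colon S\to B\Gamma$ be a map. Let $n\geq1$ and let $x\in H^n(\Gamma;\Q)$ satisfy $x\cup x=0$. For each $\varepsilon>0$ there are a finite connected cover $p\colon S'\to S$, with $\pi_1(S')\supset\ker\psi_*$, and an $\varepsilon$-Lipschitz map $f\colon S'\to S^n$ such that
\[
 f^*\sigma=t\cdot p^*\psi^*x\qquad\text{for some } t\in\Q\setminus\{0\}.
\]
\end{thm}

Rational classes of odd degree have square zero. Hence we get the following.

\begin{cor}\label{odd}
Let $\Gamma$ be virtually polycyclic. Then $H_n^{\rm sm}(\Gamma;\Q)=0$ for odd $n$. A closed manifold of odd dimension, with any fundamental group, is enlargeable if it has a map to $B\Gamma$ which is nonzero on its rational fundamental class. If $M$ is essential of any dimension and $\pi_1(M)=\Gamma$, then $M\times S^1$ is enlargeable.
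\end{cor}

In even degrees the picture is quite different. The non-enlargeable essential manifolds of \cite[Theorem 1.5]{BH} owe their existence to a shortage of subgroups of finite index. The ones below have fundamental groups which are linear and residually finite.

\begin{thm}\label{examples}
Let $n\geq4$ be even.
\begin{enumerate}[\rm (a)]
\item There is an essential closed $n$-manifold $M$ with torsion-free two-step nilpotent fundamental group which is not enlargeable, although $M\times S^1$ and $M\times M$ are enlargeable.
\item There are essential closed $n$-manifolds $M_1$ and $M_2$ whose fundamental groups are lattices in the same simply connected two-step nilpotent Lie group, and whose fundamental classes have proportional images in the real homology of its Lie algebra, such that $M_1$ is enlargeable and $M_2$ is not.
\end{enumerate}
\end{thm}

In (b) the two groups are quasi-isometric, and their real cohomology rings are identified. What differs is the set of rational solutions of the equation $x\cup x=0$. In fact every Diophantine problem over $\Q$ arises in this way. To formulate this, we describe a torsion-free nilpotent group, up to commensurability, by the structure constants of its rational Lie algebra, and a homology class by a cycle of that Lie algebra.

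\begin{thm}\label{hilbert}
Fix an even $n\geq2$. Each of the following problems can be algorithmically reduced to the other.
\begin{enumerate}[\rm (a)]
\item Decide whether a given class $c\in H_n(\Gamma;\Q)$ of a given finitely generated torsion-free nilpotent group $\Gamma$ is enlargeable.
\item Decide whether a given polynomial with integer coefficients has a rational zero.
\end{enumerate}
The same holds if {\rm (a)} is restricted to groups of nilpotency class at most two.
\end{thm}

For $n\geq4$ every instance of (a) is represented by a closed $n$-manifold. Problem (b) is Hilbert's tenth problem over $\Q$, whose undecidability is proved in the recent preprints \cite{OA,BB}. Granting this, enlargeability is undecidable in degree four for two-step nilpotent groups, whereas essentialness is a matter of linear algebra. None of our proofs depends on these preprints.

The proof of Theorem \ref{maps} has two steps. First we map a finite cover of $S$, with a very small Lipschitz constant, to a complex whose dimension depends only on $\Gamma$. Then we pass to a deeper cover, on which both $x$ and the relation $x\cup x=0$ can be expressed by integral cochains with universally bounded values. These cochains define a map to one fixed finite complex, which is mapped to $S^n$ once and for all.

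Several ingredients are taken from elsewhere. Lemma \ref{colour} is a weak form of the theorem that box spaces of polycyclic groups have finite asymptotic dimension \cite{FW}; the nilpotent case is in \cite{SWZ}. Lemma \ref{good} expresses that these groups are good in the sense of Serre \cite[I.2.6]{Ser}. We include the short proofs of both. Rounding cochains in order to control Lipschitz constants is a technique from quantitative topology \cite{CDMW}. Diophantine equations were encoded in maps to even dimensional spheres in \cite{CKMVW}; see also \cite{Ma}.

Our classification does not extend to arbitrary groups: the examples of \cite{BH} exist in odd dimensions as well. We leave the description of small homology outside the polycyclic class open.

\section{Polycyclic groups and integral cochains}\label{groups}

We use the following standard facts; see \cite{Seg}. A virtually polycyclic group has a subgroup of finite index which is \emph{poly-$\Z$}, that is, which has a subnormal series with infinite cyclic quotients. The length $h$ of this series is the Hirsch length. Subgroups of poly-$\Z$ groups are poly-$\Z$, and those of finite index have the same Hirsch length. A poly-$\Z$ group is torsion-free and has a finite classifying space. If $h\geq1$, it is a semidirect product $H\rtimes\langle t\rangle$, where $H$ is poly-$\Z$ of Hirsch length $h-1$. Every subgroup of finite index in $H$ contains a characteristic one, since $H$ is finitely generated.

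In this section $\Gamma$ is poly-$\Z$ of Hirsch length $h$, with a left invariant word metric. Given a colouring of $\Gamma$ and $R>0$, join two elements if they have the same colour and distance at most $R$. We call the resulting connected components \emph{$R$-clusters}.

\begin{lem}\label{colour}
For every $R>0$ there is a colouring of $\Gamma$ with at most $2^h$ colours which is invariant under left multiplication by a subgroup of finite index and has only finite $R$-clusters.
\end{lem}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Write $\Gamma=H\rtimes\langle t\rangle$, and let $\theta\colon\Gamma\to\Z$ be the projection. Choose an integer $m\geq1$ with $|\theta|\leq m$ on the $R$-ball around the identity. Each element of $\Gamma$ has a unique expression
\[
 \gamma=t^{jm}\,a\,t^k,\qquad j\in\Z,\quad a\in H,\quad 0\leq k<m .
\]
Suppose that $\gamma$ and $\gamma'$ have distance at most $R$ and that $j\equiv j'$ modulo $2$. Then $j=j'$, and $a^{-1}a'=t^k(\gamma^{-1}\gamma')t^{-k'}$ lies in a fixed finite subset of $H$. So $a$ and $a'$ have distance at most some $R'$ in a word metric of $H$.

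Let $\chi$ be a colouring of $H$ for the scale $R'$. We may assume that it is invariant under a characteristic subgroup $H'$ of finite index. Give $\gamma$ the colour $(j\bmod2,\chi(a))$. On an $R$-cluster $j$ is constant and $a$ stays in one $R'$-cluster, so all $R$-clusters are finite. The colouring is invariant under $t^{2m}$. It is also invariant under $H'$, because $t$ normalizes $H'$. Together these generate a subgroup of finite index.
\end{proof}

\begin{lem}\label{good}
Let $k,D\geq1$. Every class in $H^k(\Gamma;\Z/D)$ vanishes on some subgroup of finite index.
\end{lem}

\begin{proof}
Again we use induction on $h$ and write $\Gamma=H\rtimes\langle t\rangle$. The restriction of the class to $H$ vanishes on a characteristic subgroup $H'$ of finite index. By the Hochschild--Serre spectral sequence, the restriction of the class to $H'\rtimes\langle t\rangle$ comes from $H^1(\langle t\rangle;A)$, where $A=H^{k-1}(H';\Z/D)$ is finite. Choose $e\geq1$ such that $t^e$ acts trivially on $A$. Every crossed homomorphism $\langle t\rangle\to A$ is a homomorphism on $\langle t^e\rangle$ and hence vanishes on $\langle t^{eD}\rangle$. By naturality the class vanishes on $H'\rtimes\langle t^{eD}\rangle$.
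\end{proof}

Let $E\Gamma$ be the $\Delta$-complex whose $k$-simplices are all tuples $(\gamma_0,\dots,\gamma_k)\in\Gamma^{k+1}$. It is contractible, and $\Gamma$ acts freely on it. For a subgroup $\Gamma'$, the $\Gamma'$-invariant cochains on $E\Gamma$ compute $H^*(\Gamma')$. We give them the Alexander--Whitney cup product. Restriction to a smaller subgroup is simply an inclusion of cochain algebras.

The point of the next proposition is that the bound is independent of $x$ and $\rho$.

\begin{prop}\label{bounded}
Let $n\geq1$, let $x\in H^n(\Gamma;\Q)$ satisfy $x\cup x=0$, and let $\rho>0$. There are a subgroup $\Gamma'$ of finite index and $\Gamma'$-invariant integral cochains $\zeta$ and $\eta$ on $E\Gamma$, of degrees $n$ and $2n-1$, such that
\begin{enumerate}[\rm (1)]
\item $\delta\zeta=0$ and $\delta\eta=\zeta\cup\zeta$;
\item $\zeta$ represents a nonzero rational multiple of the restriction of $x$ to $\Gamma'$;
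\item $|\zeta|\leq3n+4$ and $|\eta|\leq3n+4$ on all tuples of diameter at most $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a tuple \emph{short} if its diameter is at most $\rho$. We write $\lfloor\cdot\rfloor$ and $\{\cdot\}$ for the integer and fractional parts of a rational cochain, taken value by value. These operations preserve invariance.

Since $B\Gamma$ is finite, a positive multiple of $x$ is integral, and the square of this integral class is torsion. After one more multiplication we obtain $\Gamma$-invariant integral cochains $z$ and $w$ with
\[
 \delta z=0,\qquad \delta w=z\cup z,
\]
where $z$ represents a positive multiple of $x$. In each degree there are finitely many orbits of short tuples. So there is an integer $D\geq1$ with $|z|\leq D$ and $|w|\leq D^2$ on short tuples.

By Lemma \ref{good} we can write $z=Dz_1+\delta a$ with integral cochains $z_1$ and $a$ which are invariant under a subgroup $\Gamma_1$ of finite index. Put $\bar z=z/D$, $b=\{a/D\}$ and
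\[
 \zeta=\bar z-\delta b=z_1+\delta\lfloor a/D\rfloor .
\]
This is an integral cocycle satisfying (2). Each value of $\delta b$ is a signed sum of $n+1$ numbers in $[0,1)$. Hence $|\zeta|\leq n+2$ on short tuples.

We have $\zeta\cup\zeta=\bar z\cup\bar z-\delta b\cup\zeta-\bar z\cup\delta b$. Therefore
\[
 \eta_0=D^{-2}w-b\cup\zeta-(-1)^n\,\bar z\cup b
\]
satisfies $\delta\eta_0=\zeta\cup\zeta$, and $|\eta_0|\leq n+4$ on short tuples. The cochain $D^2\eta_0$ is integral and $\Gamma_1$-invariant, and it is a cocycle modulo $D^2$. We apply Lemma \ref{good} to $\Gamma_1$ and get $D^2\eta_0=D^2\eta_1+\delta a'$, with integral cochains $\eta_1$ and $a'$ invariant under a subgroup $\Gamma'\subset\Gamma_1$ of finite index. Then
\[
 \eta=\eta_0-\delta\{a'/D^2\}=\eta_1+\delta\lfloor a'/D^2\rfloor
\]
is integral and satisfies $\delta\eta=\zeta\cup\zeta$. On short tuples $|\eta|\leq(n+4)+2n$.
\end{proof}

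\section{Contracting maps to spheres}\label{spheres}

This section proves Theorem \ref{maps}. Simplices carry their standard Euclidean metrics and simplicial complexes the induced path metrics. A Lipschitz bound can thus be checked on one simplex at a time. We begin with a classical fact, which involves no estimates.

\begin{lem}\label{serre}
Let $P$ be a finite complex, let $n\geq1$ and let $u\in H^n(P;\Q)$ satisfy $u\cup u=0$. There is a map $g\colon P\to S^n$ with $g^*\sigma=ku$ for some positive integer $k$.
\end{lem}

\begin{proof}
Let $T$ be the mapping telescope of self-maps of $S^n$ of degrees $2,3,4,\dots$. This is the rationalization of $S^n$. Let $\iota\in H^n(T;\Q)$ restrict to $\sigma$ on the first sphere. If $n$ is odd, then $T$ is a $K(\Q,n)$. If $n$ is even, it is the homotopy fibre of the cup square $K(\Q,n)\to K(\Q,2n)$; see \cite{FHT}. In both cases $u$ is the pullback of $\iota$ under a map $P\to T$. By compactness this map lands in a finite part of the telescope. That part deformation retracts to a sphere, on which $\iota$ restricts to $\sigma/k$ for some $k\geq1$.
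\end{proof}

We apply the lemma to a universal example. Fix $n\geq1$ and $d\geq0$. Let $P(n,d)$ be the $\Delta$-complex whose $k$-simplices, for $k\leq d$, are the pairs $(\alpha,\beta)$ of integral simplicial cochains on the ordered simplex $\Delta^k$, of degrees $n$ and $2n-1$, such that
\[
 \delta\alpha=0,\qquad\delta\beta=\alpha\cup\alpha,\qquad|\alpha|,|\beta|\leq3n+4 .
\]
Faces are given by restriction, and there are no simplices of dimension greater than $d$. The complex $P(n,d)$ is finite.

Let $u$ be the cochain which assigns to an $n$-simplex $(\alpha,\beta)$ the number $\alpha(\Delta^n)$. Let $v$ assign to a $(2n-1)$-simplex $(\alpha,\beta)$ the number $\beta(\Delta^{2n-1})$. Then $\delta u=0$ and $\delta v=u\cup u$. By Lemma \ref{serre} and simplicial approximation we can fix a map
\begin{equation}\label{universal}
 g\colon P(n,d)\to S^n,\qquad g^*\sigma=k[u],\quad k\neq0,
\end{equation}
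which is $L$-Lipschitz on every simplex. The constant $L$ depends only on $n$ and $d$.

\begin{proof}[Proof of Theorem \ref{maps}]
We replace $\Gamma$ by the image of $\pi_1(S)$, and then by a poly-$\Z$ subgroup of finite index, passing to the corresponding finite cover of $S$. So we may assume that $\Gamma$ is poly-$\Z$ of Hirsch length $h$ and that $\psi_*$ is onto. Let $\widehat S\to S$ be the regular cover with deck group $\Gamma$. Choose an equivariant map $\omega$ from the vertices of $\widehat S$ to $\Gamma$. There is $\lambda>0$ such that the images of adjacent vertices have distance at most $\lambda$. Put $d=2^h-1$.

Let $r\geq1$ and $R=2r+\lambda$. Take a colouring as in Lemma \ref{colour}, invariant under a subgroup $\Gamma_1$ of finite index. This subgroup permutes the $R$-clusters with finitely many orbits, so their diameters are bounded by some number $\Delta$. It acts freely on the set of clusters, because the clusters are finite and $\Gamma$ is torsion-free.

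Let $K$ be the simplicial complex whose vertices are the clusters and whose simplices are the sets of clusters with pairwise distances at most $R$. Different clusters of one colour are more than $R$ apart. Hence the vertices of a simplex have different colours, and $\dim K\leq d$. We order the colours. This orders the vertices of each simplex in a $\Gamma_1$-invariant way.

For a cluster $A$ and a vertex $s$ of $\widehat S$ put
\[
 \varphi_A(s)=\max\Bigl\{0,\,1-\frac{\operatorname{dist}(\omega(s),A)}{r}\Bigr\},
 \qquad
 \Phi(s)=\frac{\sum_A\varphi_A(s)\,[A]}{\sum_A\varphi_A(s)} .
\]
The denominator is at least $1$, since $\omega(s)$ belongs to a cluster. Given a simplex of $\widehat S$, the clusters $A$ for which $\varphi_A$ is positive at one of its vertices have pairwise distances less than $2r+\lambda$. So they span a simplex of $K$, and $\Phi$ extends affinely to a $\Gamma_1$-equivariant map $\Phi\colon\widehat S\to K$.

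At two adjacent vertices at most $2^h$ of the functions $\varphi_A$ are nonzero, and each of them changes by at most $\lambda/r$. The two values of $\Phi$ therefore have $\ell^1$-distance at most $2^{h+1}\lambda/r$. It follows that $\Phi$ is $(C/r)$-Lipschitz on each simplex, with $C$ depending only on $h$, $\lambda$ and $\dim S$.

Choose a point $q(A)\in A$ in each cluster, equivariantly with respect to $\Gamma_1$. Using the order of the vertices we obtain a $\Gamma_1$-equivariant map of $\Delta$-complexes $q\colon K\to E\Gamma$. It sends simplices to tuples of diameter at most $\rho=R+2\Delta$. Apply Proposition \ref{bounded} with this $\rho$. We may shrink the resulting subgroup $\Gamma'$ so that $\Gamma'\subset\Gamma_1$.

The restriction of $(q^*\zeta,q^*\eta)$ to a $k$-simplex of $K$ is a $k$-simplex of $P(n,d)$. This defines a $\Gamma'$-invariant map of $\Delta$-complexes
\[
 \kappa\colon K\to P(n,d),\qquad\kappa^*u=q^*\zeta .
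\]
With $g$ from \eqref{universal}, the composition $g\circ\kappa\circ\Phi$ descends to a map
\[
 f\colon S'=\Gamma'\backslash\widehat S\longrightarrow S^n .
\]
It is $(LC/r)$-Lipschitz. Neither $L$ nor $C$ depends on $r$, so $f$ is $\varepsilon$-Lipschitz if $r$ was chosen large enough.

Finally, $f^*\sigma$ is $k$ times the pullback of $[\zeta]\in H^n(\Gamma';\Q)$ under the map $S'\to\Gamma'\backslash E\Gamma$ induced by $q\circ\Phi$. Any two $\Gamma'$-equivariant maps from the free complex $\widehat S$ to the contractible space $E\Gamma$ are equivariantly homotopic. So the induced map is homotopic to the lift of $\psi\circ p$. By Proposition \ref{bounded}(2), $f^*\sigma$ is a nonzero multiple of $p^*\psi^*x$.
\end{proof}

\section{Small homology of polycyclic groups}\label{small}

We recall the definition from \cite[Section 3]{BH}.

\begin{defn}
Let $X$ be a connected simplicial complex whose fundamental group is finitely generated, and let $c\in H_n(X;\Q)$. Pick a finite connected subcomplex $S$ such that $\pi_1(S)\to\pi_1(X)$ is onto and $c$ comes from a class $c_S\in H_n(S;\Q)$. Then $c$ is \emph{enlargeable} if for each $\varepsilon>0$ there are a connected cover $p\colon\overline X\to X$ and an $\varepsilon$-Lipschitz map $p^{-1}(S)\to S^n$ which is constant outside a compact set and nonzero on the locally finite transfer $p^!c_S$.
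\end{defn}

We use three results of \cite[Section 3]{BH}. The definition is independent of the choices. If $\phi\colon X\to Y$ induces an isomorphism of fundamental groups, then $c$ is enlargeable if and only if $\phi_*c$ is \cite[Proposition 3.4]{BH}. A closed manifold is enlargeable if and only if the image of its fundamental class in the homology of its fundamental group is \cite[Corollary 3.5]{BH}.

Note also that a class keeps a nonzero pairing when we pass to a subgroup of finite index, because
\begin{equation}\label{index}
 \langle\operatorname{res}x,\tr c\rangle=[\Gamma:\Gamma']\cdot\langle x,c\rangle .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (iii), and choose $S\subset B\Gamma$ as in the definition. We apply Theorem \ref{maps} to the cover of $S$ belonging to $\Gamma'$ and to the class $x$. The resulting finite covers of $S$ are restrictions of covers of $B\Gamma$, since their fundamental groups contain the kernel of $\pi_1(S)\to\Gamma$. By \eqref{index} the resulting maps are nonzero on the transfer of $c_S$. This proves (ii). Clearly (ii) implies (i).

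Assume (i). The group $\Gamma$ has a classifying CW-complex with finite skeleta. So there is a finite connected simplicial complex $S$ with a $2n$-connected map $S\to B\Gamma$. The class $c$ comes from some $c_S\in H_n(S;\Q)$, which is enlargeable as well. In particular there are a connected cover $p\colon\overline S\to S$ and a map $f\colon\overline S\to S^n$ which equals a base point $*$ outside a compact set $C_0$ and is nonzero on $p^!c_S$. Let $C\subset\overline S$ be a finite subcomplex whose interior contains $C_0$.

By a theorem of Mal'cev, every subgroup of $\Gamma$ is an intersection of subgroups of finite index \cite[Chapter 1]{Seg}. Consequently $p$ factors through a finite cover $S'\to S$ in which $C$ embeds \cite[Lemma 1.4]{Sc}. Define $f'\colon S'\to S^n$ to be $f$ on the image of $C$ and $*$ elsewhere. This map is continuous, because covering maps are open. The transfers of a cycle representing $c_S$ to $\overline S$ and to $S'$ agree on $C$. Therefore $f'^*\sigma$ pairs nontrivially with the transfer of $c_S$ to $S'$.

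Put $\Gamma'=\pi_1(S')$. The map $S'\to B\Gamma'$ is $2n$-connected. In rational cohomology it is thus bijective in degree $n$ and injective in degree $2n$. So $f'^*\sigma$ comes from a class $x\in H^n(\Gamma';\Q)$, and $x\cup x=0$ because $\sigma\cup\sigma=0$. This is (iii).

It remains to find a single subgroup on which (iii) can be tested. By induction with the Wang sequence, the sum of the rational Betti numbers of a poly-$\Z$ group of Hirsch length $h$ is at most $2^h$. Among the poly-$\Z$ subgroups of finite index in $\Gamma$, choose $\Gamma_0$ so that this sum is maximal. Restriction to subgroups of finite index is injective in rational cohomology. For subgroups of $\Gamma_0$ it is therefore an isomorphism of rings. If $x\in H^n(\Gamma';\Q)$ is as in (iii), then its restriction to $\Gamma'\cap\Gamma_0$ extends to a class of square zero on $\Gamma_0$. By \eqref{index} this class detects the transfer of $c$.

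If $\Gamma$ is torsion-free nilpotent, then all its subgroups of finite index are lattices in the same simply connected nilpotent Lie group. By Nomizu's theorem \cite{No} they have the same Betti numbers, and we may take $\Gamma_0=\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{odd}]
The first two assertions follow from Theorems \ref{main} and \ref{maps}, since a rational class of odd degree has square zero. For the last one, let $x\in H^*(\Gamma;\Q)$ detect the fundamental class of $M$. Its cross product with a generator of $H^1(\Z;\Q)$ has square zero and detects the fundamental class of $M\times S^1$.
\end{proof}

\section{Examples and applications}\label{applications}

Every finite dimensional nilpotent Lie algebra $\n$ over $\Q$ is the Mal'cev algebra of a finitely generated torsion-free nilpotent group $\Gamma$. The ring $H^*(\Gamma;\Q)$ is the cohomology $H^*(\n)$ of the Chevalley--Eilenberg algebra $(\Lambda\n^*,d)$; see \cite{No,Pi}. We regard $H_n(\n)$ as the dual of $H^n(\n)$ and speak of enlargeable classes in $H_n(\n)$. By Theorem \ref{main},
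\begin{equation}\label{criterion}
 c\in H_n(\n)\text{ is enlargeable}\iff
 \text{some }x\in H^n(\n)\text{ has }x^2=0\text{ and }c(x)\neq0 .
\end{equation}

For $n\geq4$, a nonzero multiple of any $c\in H_n(\Gamma;\Q)$ is the image of the fundamental class of a closed $n$-manifold with fundamental group $\Gamma$. Indeed, by Thom's theorem a multiple of $c$ is represented by a map from a closed manifold to $B\Gamma$. Connected sums with $S^1\times S^{n-1}$ and surgeries on circles make this map an isomorphism on $\pi_1$. So it is enough to construct homology classes.

Our Lie algebras will be given by a decomposition $\n^*=V\oplus W$, where $dV=0$ and $d\colon W\to\Lambda^2V$ is injective. Such an algebra has nilpotency class at most two. Elements of $\Lambda V\otimes\Lambda^qW$ are said to have \emph{height} $q$. The differential lowers the height by one, so the height defines a second multiplicative grading of $H^*(\n)$. We will repeatedly use an evident observation: in a graded ring, if $x^2=0$, then the highest nonzero homogeneous component of $x$ also has square zero.

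By the injectivity of $d$ on $W$, there are no nonzero cocycles in $\Lambda^2W$. Hence $H^2(\n)$ has only components of heights $0$ and $1$. The latter is the space of cocycles in $V\otimes W$.

\medskip

We start with an algebra whose classes of largest height are the powers of a single class. For $r\geq1$, let $\n_r^*$ have the basis
\[
 v_i,\ w_i\quad(1\leq i\leq r),\qquad b_{ij}=b_{ji}\quad(1\leq i\leq j\leq r),
\]
with
\[
 dv_i=db_{ij}=0,\qquad dw_i=\sum_jb_{ij}v_j .
\]
Here $W$ is spanned by the $w_i$. The corresponding group is the semidirect product of $\Z^{2r}$ with the symmetric integral $r\times r$ matrices, acting by shears. Since $b_{ij}$ is symmetric,
\[
 y=\sum_iv_iw_i
\]
is a cocycle. It has degree $2$ and height $1$, and we denote its class by $y$ too.

\begin{lem}\label{kostant}
In $H^*(\n_r)$ we have $y^j\neq0$ if and only if $j\leq r$. For $m\leq r$, a nonzero homogeneous class of degree $m$ has height at most $m/2$. If equality holds, it is a multiple of $y^{m/2}$.
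\end{lem}

\begin{proof}
All coboundaries lie in the ideal generated by the $b_{ij}$. The cochain $y^j$ does not involve the $b_{ij}$, and it is nonzero exactly for $j\leq r$. This proves the first claim.

For the others we may extend scalars to $\mathbb C$. Let $E$ be the span of the $v_i$ and $w_i$, viewed as the standard representation of $\mathfrak{sp}_{2r}$, so that $y\in\Lambda^2E$ is invariant. Let $v_i$ and $w_i$ have the weights $\epsilon_i$ and $-\epsilon_i$. Our complex is the cochain complex $C^*(\mathfrak u;\Lambda E)$ of the abelian nilradical $\mathfrak u$ of the Siegel parabolic subalgebra. The $b_{ij}$ form a basis of $\mathfrak u^*$ and have the weights $-\epsilon_i-\epsilon_j$.

For $j\leq r$ there is the Lefschetz decomposition
\[
 \Lambda^jE=\bigoplus_{2i+l=j}y^iE_l ,
\]
where $E_l$ is irreducible with highest weight $\lambda=\epsilon_1+\dots+\epsilon_l$. Consider a summand $H^p(\mathfrak u;y^iE_l)$ of total degree $m=p+2i+l\leq r$.

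Let $\varrho=(r,r-1,\dots,1)$. By Kostant's theorem \cite[Theorem 5.14]{Ko}, $H^p(\mathfrak u;E_l)$ is the sum of the irreducible $\mathfrak{gl}_r$-modules with highest weights $\tau(\lambda+\varrho)-\varrho$, where $\tau$ runs through the minimal coset representatives of length $p$ in the Weyl group. Such a $\tau$ changes the signs of the coordinates in a set $I\subset\{1,\dots,r\}$ and then reorders the coordinates. Its length is $\sum_{a\in I}\varrho_a$.

For $a\leq l$ we have $\varrho_a\geq r-l+1>p$. So $I$ is disjoint from $\{1,\dots,l\}$, and every weight of $H^p(\mathfrak u;E_l)$ has coordinate sum $l-2p$. The same is true for $y^iE_l$, as $y$ has weight zero. On the other hand, a monomial with $p$ factors $b$, $s$ factors $v$ and $q$ factors $w$ has coordinate sum $s-q-2p$. Thus $s-q=l$. Together with $s+q=2i+l$ this gives $q=i$. So the summand has height $i\leq m/2$. Equality means $p=l=0$, and then the summand is spanned by $y^i$.
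\end{proof}

For $2k\leq r$ let $e_k\in H_{2k}(\n_r)$ be the class which takes the value $1$ on $y^k$ and vanishes on all classes of height less than $k$. Multiplication by these classes carries examples from degree two to all even degrees.

\begin{lem}\label{shift}
Let $n=2k+2\geq4$, let $\n$ be a rational nilpotent Lie algebra and let $c\in H_2(\n)$. Then $c\times e_k\in H_n(\n\oplus\n_n)$ is enlargeable if and only if $c$ is.
\end{lem}

\begin{proof}
We use \eqref{criterion}. If $x'$ has square zero and detects $c$, then $x'\otimes y^k$ has square zero and detects $c\times e_k$.

Conversely, let $x\in H^*(\n)\otimes H^*(\n_n)$ have degree $n$ and square zero, and let it detect $c\times e_k$. Decompose $x$ according to the height in the second factor. By Lemma \ref{kostant}, the only possible component of height greater than $k$ is a multiple of $1\otimes y^{k+1}$. It vanishes, because $y^{2k+2}\neq0$. Hence the component $x_k$ of height $k$ has square zero. Again by Lemma \ref{kostant},
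\[
 x_k=x'\otimes y^k+(\text{terms of degree at most one in the first factor})
\]
with $x'\in H^2(\n)$. We have $c(x')=(c\times e_k)(x)\neq0$. The part of $x_k^2$ of degree four in the first factor is $x'^2\otimes y^{2k}$. Since $y^{2k}\neq0$, we conclude that $x'^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
(a) Put $k=n/2$, and let $M$ represent a nonzero multiple of $e_k\in H_n(\n_n)$. Then $M$ is essential. If $x\in H^n(\n_n)$ and $e_k(x)=t\neq0$, the component of largest height of $x$ is $ty^k$. Its square $t^2y^n$ is nonzero, so $x^2\neq0$. Hence $M$ is not enlargeable.

The product $M\times S^1$ is enlargeable by Corollary \ref{odd}. For $M\times M$ consider
\[
 x=y^k\otimes y^k+y^n\otimes1-\tfrac12\cdot1\otimes y^n\in H^{2n}(\n_n\oplus\n_n).
\]
As $y^{n+1}=0$, we get $x^2=y^n\otimes y^n-y^n\otimes y^n=0$. Moreover $(e_k\times e_k)(x)=1$. So $M\times M$ is enlargeable.

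(b) Consider the product of two real Heisenberg algebras. Its dual has a basis $u,u',w,\bar u,\bar u',\bar w$, where $dw=uu'$, $d\bar w=\bar u\bar u'$ and the other four forms are closed. The classes of degree two and height one are
\[
 aw+a'\bar w,\qquad a\in\operatorname{span}(u,u'),\quad a'\in\operatorname{span}(\bar u,\bar u').
\]
Let $c$ be the real homology class which vanishes in height zero and assigns to such a class the sum of the coefficients of $uw$ and $\bar u\bar w$.

We compare two rational structures. In the first one, the rational forms are the $\Q$-linear combinations of the given basis. Then $c$ is rational. It is enlargeable, since $uw$ has square zero and $c(uw)=1$.

In the second one, the rational forms are those $\Q(\sqrt2)$-linear combinations of the basis which are fixed when we conjugate the coefficients and interchange barred and unbarred forms. This is the structure given by the Heisenberg group over $\Z[\sqrt2]$. The class $c$ is again rational, because its values on rational classes are traces. A nonzero rational class of degree two and height one now has both $a\neq0$ and $a'\neq0$. Its square $2\,a\,w\,a'\,\bar w$ is a nonzero cochain of height two. It is not a coboundary, since there are no cochains of height three. So a rational class of degree two and square zero has no component of height one, and $c$ is not enlargeable.

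Now take the direct sum with $\n_n$ in both cases, and let $M_1$ and $M_2$ represent nonzero multiples of $c\times e_{n/2-1}$. The assertion follows from Lemma \ref{shift}.
\end{proof}

We turn to Theorem \ref{hilbert}. Let $W$ be a linear space of symmetric rational matrices $w=(w_{ij})_{0\leq i,j\leq m}$. Let $U$ and $U'$ have the bases $u_0,\dots,u_m$ and $u_0',\dots,u_m'$, and put $V=U\oplus U'$. We define a Lie algebra $\n_W$ by $\n_W^*=V\oplus W$, $dV=0$ and
\[
 dw=\sum_{i,j}w_{ij}\,u_iu_j'\qquad(w\in W).
\]
Let $c_W\in H_2(\n_W)$ vanish in height zero. In height one let it be the restriction to cocycles of the linear form
\[
 V\otimes W\to\Q,\qquad v\otimes w\longmapsto(\text{coefficient of $u_0$ in $v$})\cdot w_{00}.
\]

\begin{prop}\label{rankone}
The class $c_W$ is enlargeable if and only if $W$ contains a matrix $w$ of rank one with $w_{00}\neq0$.
\end{prop}

\begin{proof}
Suppose that there is such a matrix. After scaling, $w_{ij}=z_iz_j$ with rational $z_i$ and $z_0=1$. Put $v=\sum z_iu_i$. Then $dw=v\cdot\sum z_ju_j'$, so $vw$ is a cocycle. It has square zero and $c_W(vw)=1$.

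Conversely, let $c_W$ be enlargeable. By taking the component of height one of a class as in \eqref{criterion}, we find a cocycle $x\in V\otimes W$ with $c_W(x)\neq0$ whose square is a coboundary. Write
\[
 x=\sum_{a=1}^sv^aw^a
\]
with linearly independent $v^a\in V$ and linearly independent $w^a\in W$. Let $T\subset V$ be the span of the $v^a$.

Assume that $s\geq2$. Then $x^2=-2\sum_{a<b}v^av^bw^aw^b$ is a nonzero cochain, and the smallest subspace $Y\subset\Lambda^2V$ with $x^2\in Y\otimes\Lambda^2W$ is $Y=\Lambda^2T$. By the grading, $x^2=d\tau$ for some nonzero $\tau\in\Lambda^3W$. The cochain $d\tau$ is the image of $\tau$ under the maps
\[
 \Lambda^3W\hookrightarrow W\otimes\Lambda^2W\xrightarrow{\ d\otimes1\ }\Lambda^2V\otimes\Lambda^2W .
\]
Hence $Y=d(W_\tau)$, where $W_\tau\subset W$ is the smallest subspace with $\tau\in\Lambda^3W_\tau$. In particular $\dim Y\geq3$ and $Y\subset U\wedge U'$. But $\Lambda^2T\subset U\wedge U'$ means that the projections of $T$ to $U$ and to $U'$ both have rank at most one. Then $\dim T\leq2$ and $\dim Y\leq1$, a contradiction.

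So $x=vw$ with $v\neq0$. The cocycle condition $v\cdot dw=0$ says that the two-form $dw$ is decomposable, that is, the matrix $w$ has rank one. Finally $c_W(x)\neq0$ implies $w_{00}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
Given $\n$ and $c\in H_n(\n)$, one computes $H^n(\n)$, $H^{2n}(\n)$ and the cup product by linear algebra. By \eqref{criterion}, the class $c$ is enlargeable if and only if the finite system of polynomial equations $x^2=0$, $c(x)=1$ has a rational solution. Summing squares and clearing denominators turns this system into one integral polynomial. This reduces (a) to (b).

Conversely, let a polynomial be given. By introducing a new variable for each product, we replace it by a system of equations of degree at most two in variables $z_1,\dots,z_m$, which is solvable over $\Q$ exactly if the polynomial has a rational zero. With $z_0=1$, each equation of this system is a homogeneous linear equation in the products $w_{ij}=z_iz_j$, $0\leq i,j\leq m$. Let $W$ be the space of all symmetric rational matrices satisfying these linear equations. The system is solvable if and only if $W$ contains a matrix of rank one with $w_{00}\neq0$.

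By Proposition \ref{rankone} this happens if and only if $c_W$ is enlargeable. For $n\geq4$, Lemma \ref{shift} shows that it is also equivalent to the enlargeability of
\[
 c_W\times e_{n/2-1}\in H_n(\n_W\oplus\n_n).
\]
These Lie algebras have nilpotency class at most two, and they and the classes are computable from the polynomial. This reduces (b) to (a).
\end{proof}

\end{document}
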